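\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\W}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\MS}{\overline{\mathrm{MS}}}

\title{Two-loop gauge corrections to Wilson coefficients with any number of legs\\
in general scalar--fermion models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wilson coefficients in general models Beyond the Standard Model (BSM) can be
obtained automatically at one loop. For loop-induced operators this is only the
leading order, which fixes neither the renormalization scale nor the scheme. The
two-loop corrections to box diagrams have so far been calculated one model at a
time. Here we derive the two-loop gauge correction for every derivative-free
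operator with external fermions that is generated by a loop of heavy scalars and
fermions. The gauge group, the representations, the masses and the number of legs
are arbitrary. Each diagram reduces to a piecewise polynomial kernel, with at most
one simple pole, whose integral is given in terms of logarithms and dilogarithms.
For four-fermion operators the full result fits in a table of eleven rows. It
provides next-to-leading order QCD matching conditions for meson mixing and
semileptonic boxes in all models of this class. We reproduce the known charged
Higgs box with its full mass dependence. We disagree with the published
leptoquark box, and account for the difference exactly.
\end{abstract}

\section{Introduction}

Indirect searches for physics Beyond the Standard Model (BSM) rest on Wilson
coefficients. In many scenarios the new particles couple to the known ones only in
pairs, for instance because a parity keeps a dark matter candidate stable. All
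Wilson coefficients then start at one loop, and four-fermion operators come from
box diagrams.

A one-loop coefficient of this kind is a Leading Order (LO) quantity. To combine it
consistently with two-loop anomalous dimensions \cite{bmu,aebischer,born} and with
lattice matrix elements, one needs the Next-to-Leading Order (NLO) matching
condition. This is a two-loop calculation.

The one-loop step has been automated. \emph{MARTY}, as presented in \cite{marty},
gives LO coefficients in general BSM models, with at most five external particles
at one loop, and leaves NLO to future work. Matchmakereft \cite{mme} and Matchete
\cite{matchete} perform complete one-loop matchings. One-loop boxes with generic
scalars and fermions are tabulated in \cite{arnan}.

At two loops a general functional method exists \cite{functional}, but few matching
results are independent of the model. Derivative-free scalar operators follow from
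the effective potential \cite{martin}. Closest to our work, Bobeth, Misiak and Urban
\cite{dipole} obtained the gluonic corrections to dipole operators for a heavy
scalar and a heavy fermion in arbitrary colour representations. Boxes have been
treated separately in the Standard Model \cite{bjw}, the two-Higgs-doublet model
\cite{urban}, supersymmetry \cite{bbku,ciuchini,virto} and leptoquark models
\cite{cev}.

In this paper we give the NLO gauge correction for all derivative-free operators
with external fermions, in any model where they arise from a loop of heavy scalars
and fermions. The main results are Eq.~\eqref{eq:master}, valid for any number of
legs, and Table~\ref{tab}, its explicit form for the general box with four
different masses. To our knowledge neither was known. All calculations and
comparisons below are analytic.

\section{Design}

The derivation has four steps. We list the diagrams, integrate over angles,
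renormalize, and integrate over the two remaining radial variables.

\subsection{Diagrams}

Consider an unbroken gauge group with coupling $g$. For a product group the
corrections from the factors add. The theory contains massless fermions and scalars,
heavy scalars $\phi$ with squared masses $x$, and heavy fermions $\chi$ with masses
$M$ and $y=M^2$. All representations are arbitrary, and real or Majorana fields are
allowed. Besides the gauge interactions, we keep all renormalizable vertices with
exactly two heavy fields. We want the coefficient
\begin{equation}
\W=\W^{(0)}+\frac{g^2}{16\pi^2}\,\W^{(1)}
\end{equation}
of an operator of dimension above four, with no derivatives and at least two light
fermions.

We match off shell, at zero external momenta, using diagrams that are irreducible
with respect to light lines. We work in $d=4-2\epsilon$ dimensions with $\MS$
parameters at the scale $\mu$. No Dirac trace occurs, so $\gamma_5$ can be taken to
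anticommute. The loops of the effective theory are scaleless, and only its
counterterms remain.

\paragraph{One loop}
Each one-loop diagram is a \emph{ring} of heavy lines with light legs attached to
its vertices. We orient the ring and read all fermion lines in this direction,
conjugating fields where needed \cite{denner}. Consecutive fermion lines form an open
\emph{chain} $\bar u\cdots v$ between two external spinors. With Euclidean momenta,
\begin{equation}
\W^{(0)}=\N\int_p I_0(p),\qquad \int_p=\int\frac{d^4p}{\pi^2},\qquad
\Delta(p)=\frac1{p^2+x},\qquad S(p)=\frac{M-i\slashed p}{p^2+y}.
\end{equation}
Here $I_0$ is the ordered product of the propagators $\Delta$, $S$ and the chirality
projectors. The factor $\N$ collects couplings, gauge tensors, signs and $1/16\pi^2$.
It is the same at NLO. A sum over rings is understood.

\paragraph{Two loops}
Deleting the gauge boson from a diagram of relative order $g^2$ leaves a single
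ring. Seagull tadpoles and self-energies of external legs are scaleless. We are left
with exchanges between two places $i,j$ (lines or legs), and with self-energies of
heavy lines ($i=j$). At the first place the ring momentum changes from $p$ to $q$,
and at the second it changes back. We write
\begin{equation}
\begin{gathered}
k=p-q,\quad t=p^2,\quad s=q^2,\quad z=k^2,\quad \delta=t-s,\\
c=p\cdot q,\quad \alpha=k\cdot p,\quad \beta=k\cdot q .
\end{gathered}
\end{equation}
Up to a factor $-gT_i$, where $T_i$ is the generator, the first emission gives
\begin{equation}\label{eq:rules}
\phi:\ \Delta(p)(p+q)^\mu\Delta(q),\qquad
\chi:\ S(p)\,i\gamma^\mu S(q),\qquad
u:\ -\frac{\gamma^\mu\slashed k}{z},\qquad
v:\ \frac{\slashed k\gamma^\mu}{z}.
\end{equation}
A light scalar leg gives a multiple of $k^\mu/z$. The second emission follows from
$p\leftrightarrow q$.

Gauge invariance of the vertices means that $T_u=T_\chi-T_\phi$ and
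$T_v=T_\chi-T_\phi$, where $\chi$ and $\phi$ are the lines adjacent to the leg. All
gauge factors $T_i\cdot T_j$ thus reduce to those of two lines $a,b$. The difference
$T_a-T_b$ is, up to a sign, the total generator of the legs between them, so that
\begin{equation}\label{eq:colour}
T_a\cdot T_b=\tfrac12\,(C_a+C_b-C_{ab}).
\end{equation}
Here $C_a,C_b$ are the Casimirs of the two lines, and $C_{ab}$ is the Casimir
operator of those legs. This extends the reduction to Casimirs noticed in
\cite{dipole}.

Contracting \eqref{eq:rules} with $k_\mu$ gives $\Delta(q)-\Delta(p)$, $S(q)-S(p)$,
$-1$ and $+1$. The terms in which the momentum changes at a given vertex cancel, for
example
\begin{equation}\label{eq:ward}
T_\chi-T_\phi-T_u=0 .
\end{equation}
The sum of the diagrams is therefore independent of the gauge parameter. As for the
effective potential \cite{martin}, the Landau gauge is the simplest choice. Its
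propagator is $\Pi_{\mu\nu}/z$ with $\Pi_{\mu\nu}=\delta_{\mu\nu}-k_\mu k_\nu/z$.
Light scalar legs then drop out, and
\begin{equation}\label{eq:landau}
(p+q)^\mu\to2r^\mu,\qquad u,v:\ -\Sigma^\mu/z,\qquad
r^\mu=\Pi^{\mu\nu}p_\nu,\qquad \Sigma^\mu=\gamma^{\mu\nu}k_\nu .
\end{equation}
The symbols $\gamma^{\mu\nu}$ and $\gamma^{\mu\nu\rho}$ denote antisymmetrized
products of unit weight, and $r^2=c-\alpha\beta/z=t-\alpha^2/z=(ts-c^2)/z$.

Let $A$ and $B$ be the lists of squared masses of the propagators that carry $p$ and
$q$. A diagram has the form
\begin{equation}\label{eq:diagram}
\N\,T_i\cdot T_j\int_p\int_q f_A(t)f_B(s)\,R_{ij}(p,q),\qquad
f_A(t)=\prod_{x\in A}\frac1{t+x}.
\end{equation}
The function $R_{ij}$ is a sum of terms $N(p,q)/z^m$, where $N$ is a polynomial and
$m\le3$.

\subsection{Angular integration}

Let $\langle X\rangle$ be the four-dimensional average over the directions of $p$
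and $q$, and let $\av X=ts\langle X\rangle$. The integral in \eqref{eq:diagram}
becomes $\int dt\,ds\,\kappa_{ij}f_Af_B$, with the \emph{kernel}
$\kappa_{ij}=\av{R_{ij}}$. We evaluate it with the Chebyshev expansion
\cite{rosner}.

Put $\ell=\min(t,s)$, $\varrho^2=\ell/\max(t,s)$ and $Z=z/\max(t,s)$. Then
$1/Z=\sum_n\varrho^nU_n(\hat p\cdot\hat q)$, and higher powers follow from
$m(1-\varrho^2)Z^{-m-1}=(\varrho\partial_\varrho+m)Z^{-m}$. Define
$P_n=(ts)^{-n/2}\langle N\,U_n\rangle$. Only harmonic components of degree $n$ in
both $p$ and $q$ contribute to $P_n$. It is therefore a polynomial in $t$ and $s$,
and it vanishes when $n$ exceeds the degree of $N$. We obtain the finite sums
\begin{equation}\label{eq:angular}
\begin{gathered}
\av{N/z}=\sum_n\ell^{n+1}P_n,\qquad
\av{N/z^2}=\sum_n\frac{(n+1)\ell^{n+1}}{|\delta|}P_n,\\
\av{N/z^3}=\sum_n\frac{(n+1)\ell^{n+1}\,[2\ell+(n+2)|\delta|]}{2|\delta|^3}P_n .
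\end{gathered}
\end{equation}
With $\theta_t=\theta(t-s)$ and $\theta_s=\theta(s-t)$, the cases needed for the box
are
\begin{equation}\label{eq:list}
\begin{aligned}
\av{1/z}&=\ell, & \av{c/z}&=\tfrac12\ell^2, & \av{c^2/z}&=\tfrac14\ell(ts+\ell^2),\\
\av{r^2}&=\tfrac14\ell(3ts-\ell^2), & \av{r^2/z}&=\tfrac34\ell^2, & \av{r^2c/z}&=\tfrac12\ell^3,\\
\av{\alpha/z^2}&=s\theta_t, & \av{\beta/z^2}&=-t\theta_s, & \av{\beta c/z^2}&=\tfrac14(s^2\theta_t-3t^2\theta_s),\\
\av{1/z^2}&=\ell/|\delta|, & \av{c/z^2}&=\ell^2/|\delta|, & \av{r^2/z^2}&=\tfrac34\ell^2/|\delta| .
\end{aligned}
\end{equation}

The poles in \eqref{eq:angular} mostly cancel. If at least one end of the gauge
boson is on a heavy line, then $R_{ij}=O(|k|^{-3})$ at small $k$, and its average
grows at most like $\ln|\delta|$. Being rational, the kernel is then a polynomial in
each of the regions $t>s$ and $t<s$. For two legs, $R_{ij}$ has a leading term of
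order $|k|^{-4}$ that is even in $k$. This adds a simple pole $1/|\delta|$, with the
same coefficient on both sides.

\subsection{Renormalization}

\paragraph{Ultraviolet poles}
The operator has dimension above four, so there is no overall divergence.
Subdivergences can occur only in self-energies and in corrections to renormalizable
vertices. By \eqref{eq:landau}, each emission from a scalar line supplies a factor
$r^\mu$, which does not grow with $q$ at fixed $p$. This makes every vertex
correction with such an emission finite. Three logarithmic divergences remain, and
we route $q$ through the divergent subgraph.

Suppose that the $d$-dimensional angular average of this subgraph behaves as
$(b_0+\epsilon b_1)/s^2$ at large $s$. The region $s>\Lambda^2$ contributes
$(b_0+\epsilon b_1)(1/\epsilon+1-\ln(\Lambda^2/\mu^2))$. The $\MS$ value is
therefore the four-dimensional integral cut at $s=\Lambda^2$, with
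$\ln(\Lambda^2/\mu^2)$ dropped, plus the constant $b_0+b_1$. The three cases are as
follows.

\begin{enumerate}
\item The scalar self-energy has the integrand $4r^2/[z(s+x)]$. Hence
$b=4t(d-1)/d$ and $b_0+b_1=5t/2$. The constant multiplies $\Delta^2$, and
$t\Delta^2=(1+x\partial_x)\Delta$.

\item The fermion self-energy has the numerator
\begin{equation}
i\gamma^\mu(M-i\slashed q)\,i\gamma^\nu\Pi_{\mu\nu}\ \to\
-(d-1)M+\frac{i\slashed p}{t}\,\big[2r^2-(d-1)c\big].
\end{equation}
The second term does not contribute. In four dimensions $\av{(2r^2-3c)/z}=0$. In $d$
dimensions its large-$s$ coefficient vanishes too, since $r^2/z\to(d-1)t/(ds)$ and
$c/z\to2t/(ds)$. What remains is the mass shift
$\delta M=(d-1)M\int_q1/[z(s+y)]$, for which $b=d-1$ and $b_0+b_1=1$.

\item The gauge boson can join the two fermions of a Yukawa vertex. If one is a leg,
the numerator is, after integration over $q$,
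\begin{equation}\label{eq:vertex}
-\Sigma^\mu(M-i\slashed q)\,i\gamma_\mu\ \to\ (d-1)(iM\slashed k-\beta),
\end{equation}
and the denominator is $z^2(s+y)$. If both are heavy, the large-$s$ integrand is
$\gamma^\mu\gamma^\nu\Pi_{\mu\nu}/s^2$. In both cases $b=d-1$ and $b_0+b_1=1$.
\end{enumerate}

\paragraph{Infrared poles}
These occur only for two fermion legs $i,j$. At small $k$ the integrand is
\begin{equation}\label{eq:soft}
-\frac{k_\nu k_\rho}{z^3}\,\gamma_i^{\mu\nu}\gamma_j^{\mu\rho}\,I_0(p),
\end{equation}
where $\gamma_i^{\mu\nu}$ stands next to the spinor $i$. A choice of evanescent
operators $E$ fixes the matrix $w_1$ in the action on the physical operators $O$,
\begin{equation}\label{eq:w}
-\frac1d\,\gamma_i^{\mu\nu}\gamma_j^{\mu\nu}\,O=(w_0+\epsilon w_1)\,O+E .
\end{equation}
A small ball $z<\lambda^2$ contributes
$(w_0+\epsilon w_1)(-1/\epsilon-1+\ln(\lambda^2/\mu^2))\,\W^{(0)}$. The counterterm
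of the effective theory removes the pole and leaves
$[w_0(\ln(\lambda^2/\mu^2)-1)-w_1]\,\W^{(0)}$. Any evanescent part of the LO amplitude
is cancelled by the usual finite counterterm \cite{bw}.

Outside the ball we can set $d=4$. To use the variables $t$ and $s$, we trade the
ball for the slab $|\delta|<\omega$. If $\vartheta$ is the angle between $k$ and $p$,
the slab ends at $z=\omega^2/(4t\cos^2\vartheta)$. The total weight to be added in the
direction $\hat k$ is then
\begin{equation}
\ln\frac{\omega^2}{t\mu^2}-1-\ln(4\cos^2\vartheta).
\end{equation}
We absorb the first term in the definition
\begin{equation}\label{eq:plus}
\int ds\,\frac{F(s)}{|\delta|}\equiv\lim_{\omega\to0}
\Big[\int_{|\delta|>\omega}ds\,\frac{F(s)}{|\delta|}
+F(t)\ln\frac{\omega^2}{t\mu^2}\Big].
\end{equation}
With the measure $(2/\pi)\sin^2\vartheta\,d\vartheta$ one has
$\langle\ln4\cos^2\vartheta\rangle=-1$ and
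$\langle\cos^2\vartheta\,\ln4\cos^2\vartheta\rangle=1/8$. The other two terms
therefore give
\begin{equation}\label{eq:contact}
-\big\langle\hat k_\nu\hat k_\rho\,(1+\ln4\cos^2\vartheta)\big\rangle
=\tfrac18\,(\delta_{\nu\rho}-4\hat p_\nu\hat p_\rho).
\end{equation}

\subsection{Radial integration}

As usual for two-loop vacuum integrals \cite{dt}, we use partial fractions. Define
the signed divided difference
\begin{equation}
\D_A^x\,h(x)=\sum_{a\in A}h(x_a)\prod_{b\ne a}\frac1{x_b-x_a},
\end{equation}
with limits taken for equal masses. It annihilates polynomials of degree at most
$|A|-2$. For such degrees $m$,
\begin{equation}\label{eq:basic}
\int_0^\infty dt\,t^mf_A=-\D_A^x(-x)^m\ln x,\qquad
\int_0^\infty dt\,t^mf_A\ln\Big(1+\frac ty\Big)=\D_A^x(-x)^m\,\Li\Big(1-\frac xy\Big).
\end{equation}
The second formula holds because $\int dt\,\ln(1+t/y)/(t+x)$ and $\Li(1-x/y)$ have
the same $x$-derivative, $\ln(x/y)/(y-x)$.

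Write $[\kappa]=\int dt\,ds\,\kappa f_Af_B$. Three integrals cover all cases:
\begin{align}
[\theta_t\,t^ms^n]&=\D_A^x\D_B^y\,(-x)^m(-y)^n
\Big\{\Li\Big(1-\frac xy\Big)-\ln x\sum_{l=1}^n\frac{x^l}{l\,y^l}\Big\},\label{eq:I}\\
[\theta_s\,t^ms^n]&=-\D_A^x\D_B^y\,(-x)^m(-y)^n
\Big\{\Li\Big(1-\frac xy\Big)-\ln x\,\ln\frac y{\mu^2}\Big\}
\qquad(n=|B|-1),\label{eq:II}\\
\Big[\frac{t^ms^n}{|\delta|}\Big]&=\D_B^y\,(-y)^n\,\D^x_{A\cup\{y\}}(-x)^m
\Big\{2\,\Li\Big(1-\frac xy\Big)-\ln x\,\ln\frac y{\mu^2}\Big\}.\label{eq:III}
\end{align}
In these formulas $x$ and $y$ are dummy variables. They follow from \eqref{eq:basic}
and the inner integrals
\begin{equation}
\begin{gathered}
\int_0^t\frac{s^n\,ds}{s+y}=(-y)^n\ln\Big(1+\frac ty\Big)+\sum_{l=1}^n(-y)^{n-l}\frac{t^l}l,\\
\int_t^{\Lambda^2}\frac{ds}{s+y}\to-\ln\frac{t+y}{\mu^2},\qquad
\int\frac{ds}{|\delta|\,(s+y)}=\frac1{t+y}\ln\frac{(t+y)^2}{y\mu^2}.
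\end{gathered}
\end{equation}

Equation~\eqref{eq:I} needs $m\le|A|-2$ and $m+n\le|A|+|B|-3$. These conditions
express the absence of a subdivergence in $p$ and of an overall divergence, so they
hold for every monomial of every kernel. Convergent monomials with $\theta_s$ follow
by exchanging $(t,A)$ and $(s,B)$. The divergent ones have $n=|B|-1$ and are given by
\eqref{eq:II}. Equation~\eqref{eq:III} needs $m<|A|$ and $n<|B|$. The residue of the
pole is $t\langle I_0\rangle$ with Dirac matrices inserted, so by convergence of the
LO integral its numerator has degree at most $|A|+|B|-2$. It can thus be shared
between $t$ and $s$ as required, which changes the kernel only by piecewise
polynomials.

\section{Features}

\subsection{Operators with any number of legs}

Collecting the terms above gives the NLO coefficient of an arbitrary ring:
\begin{equation}\label{eq:master}
\boxed{\begin{aligned}
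\W^{(1)}={}&\N\sum_{i\le j}T_i\cdot T_j\,[\kappa_{ij}]\\
&+\Big\{\sum_{\rm Yukawa}T_i\cdot T_j+\frac52\sum_\phi C_\phi\,(1+x\partial_x)
+\sum_\chi C_\chi\,M\partial_M\Big\}\,\W^{(0)}\\
&-\sum_{{\rm legs}\ i<j}T_i\cdot T_j\Big\{w_1\W^{(0)}
+\frac\N8\int_p(\delta_{\nu\rho}-4\hat p_\nu\hat p_\rho)\,
\gamma_i^{\mu\nu}\gamma_j^{\mu\rho}I_0(p)\Big\}.
\end{aligned}}
\end{equation}
The first sum runs over pairs of heavy lines and fermion legs, with $i=j$ only for
lines. In the second line, $i$ and $j$ are the two fermions of each Yukawa vertex,
and each derivative acts on the mass of one line.

The gauge factors are given by \eqref{eq:colour}, the kernels by the finite sums
\eqref{eq:angular}, and their integrals by \eqref{eq:I}--\eqref{eq:III}. For any
number of legs, $\W^{(1)}$ is thus a finite combination of logarithms and
dilogarithms of mass ratios, with coefficients rational in the masses. The choice of
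evanescent operators enters through the one-loop matrix $w_1$. A mass can be sent to
zero whenever the integrals stay convergent.

\subsection{Four-fermion operators}

The general box has the cyclic order
$\phi_1,u_1,\chi_1,v_1,\phi_2,u_2,\chi_2,v_2$. Chirality selects either the part with
an even number of Dirac matrices in each chain (scalar type) or the odd part (vector
type). Mixed products are odd in the loop momenta and vanish. Leaving the projectors
with the spinors,
\begin{align}
\W^{(0)}&=\N\Big\{M_1M_2\,L_S\ 1\otimes1-\tfrac14L_V\,\gamma^\mu\otimes\gamma_\mu\Big\},\\
\W^{(1)}&=\N\sum T_i\cdot T_j\Big\{M_1M_2\big(F^S\,1\otimes1
+F^T\,\gamma^{\mu\nu}\otimes\gamma_{\mu\nu}\big)
-\tfrac14F^V\gamma^\mu\otimes\gamma_\mu\Big\}.\label{eq:box}
\end{align}
Here $L_S=\int dt\,t\,f_Q$ and $L_V=\int dt\,t^2f_Q$, with
$Q=(x_1,x_2,y_1,y_2)$. The sum runs over the rows of Table~\ref{tab} and their
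copies. In each row $F=[\kappa]+\Gamma$, where the local term $\Gamma$ is given in
\eqref{eq:local} below. We set $\eta=+1$ if the two vector currents have the same
chirality, and $\eta=-1$ otherwise.

\begin{table}[h!]
\centering\footnotesize
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{rccllcccc}
\hline
 & pair & copies & $A$ & $B$ & $\kappa^S$ & $\kappa^T$
 & $\kappa^V$, $\eta=+1$ & $\kappa^V$, $\eta=-1$\\
\hline
1 & $\phi_1\phi_2$ & 1 & $x_1x_2y_2$ & $x_1x_2y_1$ & $3\ell^2$ & 0
 & \multicolumn{2}{c}{$2\ell^3$}\\
2 & $\phi_1\chi_1$ & 4 & $Q$ & $x_1y_1$ & $3\ell^2$ & 0
 & \multicolumn{2}{c}{$\frac32\ell^2(t-y_1)$}\\
3 & $\chi_1\chi_2$ & 1 & $x_1y_1y_2$ & $x_2y_1y_2$ & $3\ell^2$ & $-\frac14ts$
 & $\ell^3+3y_1y_2\ell$ & $3(ts+y_1y_2)\ell$\\
4 & $u_1\chi_1$ & 4 & $Q$ & $y_1$ & $3\ell$ & 0
 & \multicolumn{2}{c}{$3t^2\theta_s-3y_1s\,\theta_t$}\\
5 & $u_1\phi_2$ & 4 & $x_1x_2y_2$ & $x_2y_1$ & 0 & 0
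 & \multicolumn{2}{c}{$\frac32\ell^2$}\\
6 & $u_1\chi_2$ & 4 & $x_1y_2$ & $x_2y_1y_2$ & 0 & $-\frac14\ell$
 & $-3t(t+y_2)\theta_s$ & $3s^2\theta_t-3y_2t\,\theta_s$\\
7 & $u_1v_1$ & 2 & $x_1x_2y_2$ & $y_1$ & $3\ell/|\delta|$ & 0
 & \multicolumn{2}{c}{0}\\
8 & $v_1u_2$ & 2 & $x_1y_1y_2$ & $x_2$ & 0 & $-\frac14\ell/|\delta|$
 & $3s\,\theta_t$ & $3t\ell/|\delta|$\\
9 & $u_1u_2$ & 2 & $x_1y_2$ & $x_2y_1$ & 0 & $-\frac14\ell/|\delta|$
 & $-3\ell^2/|\delta|$ & 0\\
10 & $\phi_1\phi_1$ & 2 & $Q,x_1$ & $x_1$ & $3\ell^2$ & 0
 & \multicolumn{2}{c}{$3t\ell^2$}\\
11 & $\chi_1\chi_1$ & 2 & $Q,y_1$ & $y_1$ & $3\ell(t-y_1)$ & 0
 & \multicolumn{2}{c}{$-6y_1t\ell$}\\
\hline
\end{tabular}
\caption{Kernels of the general box. Copies are generated by the two reflections
$(\phi_1,u_1,u_2)\leftrightarrow(\phi_2,v_1,v_2)$ and
$(\chi_1,u_1,v_1)\leftrightarrow(\chi_2,v_2,u_2)$. The four pairs of type
$u_1\phi_1$ give zero. The poles are integrated with \eqref{eq:III}, using
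$\ell/|\delta|=t/|\delta|-\theta_t$ and $\ell^2/|\delta|=ts/|\delta|-\ell$.}
\label{tab}
\end{table}

\paragraph{Scalar type}
The even part of the emission from a heavy fermion has the numerator
$M(2r^\mu-\Sigma^\mu)$. Terms linear in $\Sigma$ average to zero. The product
$\Sigma^\mu(k)\Sigma_\mu(-k)$ equals $3z$ on one chain, and averages to
$-\frac z4\gamma^{\mu\nu}\otimes\gamma_{\mu\nu}$ on two chains. Two different lines
therefore give $4r^2/z$, and a tensor term $-1/4$ if both are fermions. Each end on a
leg instead of a fermion line supplies a factor $1/z$ in the spin term. With
\eqref{eq:list} and the self-energies above, this gives the columns $\kappa^S$ and
$\kappa^T$. Additional scalar-type chains are spectators, so the same entries hold
for six or more fermion legs, with longer lists $A$ and $B$.

\paragraph{Vector type}
We remove a factor $-i$ from each chain, so that its LO numerator is $\slashed p$.
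Let $\gamma_\perp^\mu=\Pi^{\mu\nu}\gamma_\nu$ and
$G^\mu=\gamma^{\nu\mu\rho}p_\nu q_\rho$. The transverse parts of the emissions are
\begin{equation}\label{eq:vector}
\begin{aligned}
\chi:&\quad \slashed p\gamma_\perp^\mu\slashed q-y\gamma_\perp^\mu
=r^\mu(\slashed p+\slashed q)-(c+y)\gamma_\perp^\mu+G^\mu,\\
u:&\quad -\Sigma^\mu\slashed q/z=(r^\mu\slashed k-\beta\gamma_\perp^\mu+G^\mu)/z,\\
v:&\quad -\slashed p\,\Sigma^\mu/z=(\alpha\gamma_\perp^\mu-r^\mu\slashed k+G^\mu)/z .
\end{aligned}
\end{equation}
We average over rigid rotations of $(p,q)$, in units of
$\frac14\gamma^\mu\otimes\gamma_\mu$. Then $\slashed a\otimes\slashed b\to a\cdot b$,
and terms linear in $G$ vanish. Since
$\gamma^{\mu\nu\rho}\otimes\gamma_{\mu\nu\rho}=6\eta\,\gamma^\mu\otimes\gamma_\mu$ in
four dimensions, $G^\mu\otimes G_\mu\to2\eta zr^2$. Both $k$ and $G$ change sign at
the second emission. For two emissions on one chain we use \eqref{eq:vertex} and
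$\Sigma^\mu\slashed q\Sigma_\mu=3\beta\slashed k-z\slashed r$. The resulting
integrands are $R_n=N_n/z$, with
\begin{equation}\label{eq:num}
\begin{aligned}
N_1&=4r^2c, \qquad N_2=2r^2(t-y_1), & N_7&=(4r^2-3c)/z,\\
N_3&=(1-2\eta)zr^2-2r^2(y_1+y_2)+3(c+y_1)(c+y_2),\quad & N_8&=[3t-2(1+\eta)r^2]/z,\\
N_4&=-3(y_1\alpha+t\beta)/z,\qquad N_5=2r^2, & N_9&=[2(1-\eta)r^2-3c]/z,\\
N_6&=(1-2\eta)r^2+3\beta(c+y_2)/z, & N_{10}&=4r^2t,\quad N_{11}=-6y_1t .
\end{aligned}
\end{equation}
For the pair $u_1\phi_1$ the numerator is $2r^2(\alpha-\alpha)/z=0$. Inserting
\eqref{eq:list} gives the last two columns of the table.

\paragraph{Local terms}
We define the scheme by
\begin{equation}
\gamma^{\mu\nu\rho}\otimes\gamma_{\mu\nu\rho}
=(6\eta+\epsilon h_\eta)\,\gamma^\mu\otimes\gamma_\mu+E,\qquad
\gamma^{\mu\nu}P_L\otimes\gamma_{\mu\nu}P_R=\epsilon h_S\,P_L\otimes P_R+E .
\end{equation}
The standard scheme of \cite{bmu} has $h_+=2$, $h_-=10$ and $h_S=6$. On the vector
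operator, the left-hand side of \eqref{eq:w} gives for rows 7, 8 and 9
\begin{equation}
\frac{(d-1)(d-4)}d,\qquad \frac{2(d-1)-6\eta-\epsilon h_\eta}d,\qquad
-\frac{2(d-1)+6\eta+\epsilon h_\eta}d .
\end{equation}
By \eqref{eq:contact}, the last term of \eqref{eq:master} adds $\frac38L_V$ times the
coefficient of $r^2/z$ in $N_n$. On the scalar operator this term averages to zero.
There \eqref{eq:w} gives $d-1$ for row 7 and
$-\gamma^{\mu\nu}\otimes\gamma_{\mu\nu}/d$ for rows 8 and 9. The nonzero local terms
are thus
\begin{equation}\label{eq:local}
\begin{gathered}
\Gamma_4^{S,V}=L_{S,V},\qquad \Gamma_7^S=2L_S,\qquad \Gamma_7^V=3L_V,\qquad
\Gamma_8^T=\Gamma_9^T=\tfrac18L_S,\\
\Gamma_8^V=\tfrac14(h_\eta-2)L_V,\qquad \Gamma_9^V=\tfrac14(h_\eta+2)L_V,\qquad
\Gamma_{10}^{S,V}=\tfrac52(1+x_1\partial_{x_1})L_{S,V},\\
\Gamma_{11}^S=(1+2y_1\partial_{y_1})L_S,\qquad \Gamma_{11}^V=2y_1\partial_{y_1}L_V .
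\end{gathered}
\end{equation}
For scalar chains of opposite chirality the tensor structure is evanescent. One then
drops $F^T$ and adds $\Gamma_8^S=\Gamma_9^S=\frac14h_SL_S$.

\paragraph{Scope}
Equation~\eqref{eq:box} is the off-shell coefficient at fourth order in the Yukawa
couplings and second order in $g$. At this order the equations of motion produce
further four-fermion terms only from penguin operators, which require a
flavour-diagonal pair of legs coupled to the gauge boson. The result is therefore the
complete gauge correction to the box for $\Delta F=2$ operators, and the complete QCD
correction to semileptonic boxes.

\paragraph{Example}
Take four equal masses $m$, $\eta=+1$, the standard scheme and $L=\ln(\mu^2/m^2)$.
The ratios $F_n^V/L_V$ for $n=1,\dots,11$ are
\begin{equation}
\tfrac32,\quad\tfrac54,\quad\tfrac32,\quad3L-5,\quad\tfrac94,\quad-\tfrac94,\quad3,
\quad\tfrac94,\quad3L+\tfrac12,\quad\tfrac94L-2,\quad\tfrac12-\tfrac32L .
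\end{equation}
For $B_s$ mixing from one Dirac fermion and one complex scalar, let
$X=\frac12(C_\chi+C_\phi-\frac43)$, $Y_\phi=T_{\phi_1}\cdot T_{\phi_2}$ and
$Y_\chi=T_{\chi_1}\cdot T_{\chi_2}$. The last two are projected on the operator
$(\bar s\gamma^\mu P_Lb)^2$. In any representations,
\begin{equation}
\frac{\W^{(1)}}{\W^{(0)}}=\big(6L-\tfrac12\big)Y_\phi+(6L-2)Y_\chi+(20-24L)X
+(9L-13)C_\chi+\tfrac12(9L+1)C_\phi .
\end{equation}
This is $14L-18$ for a triplet fermion with a singlet scalar, and $8L+\frac12$ for
the opposite assignment. If both fields are coloured and couple through
$\varepsilon_{ijk}$, then $Y_\phi=Y_\chi=\frac56$ and the ratio is
$12L-\frac{65}{12}$. At $\mu=m$ and $\alpha_s=0.09$, the three corrections are about
$-13\%$, $+0.4\%$ and $-4\%$.

\section{Validation}

\subsection{Scale dependence}

The explicit $\mu$ dependence of \eqref{eq:master} comes from \eqref{eq:II} and
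\eqref{eq:III}:
\begin{equation}
\frac{\partial\W^{(1)}}{\partial\ln\mu^2}=\Big\{3\sum_{\rm Yukawa}T_i\cdot T_j
+3\sum_\phi C_\phi(1+x\partial_x)+3\sum_\chi C_\chi M\partial_M
-\sum_{\rm legs}T_i\cdot T_j\,w_0\Big\}\W^{(0)} .
\end{equation}
Consider a ring with any number of fermion legs. In units of $g^2/16\pi^2$, the
logarithmic derivatives of $x$, $M$ and a Yukawa coupling with respect to $\mu^2$ are
$-3C_\phi$, $-3C_\chi$ and $-\frac32(C_i+C_j)$. At a Yukawa vertex
$2\,T_i\cdot T_j=C_i+C_j-C_\phi$, and each scalar line meets two vertices. The first
three terms therefore cancel the running of $\W^{(0)}$. The last one is the anomalous
dimension of the operator. For $(\bar s\gamma^\mu P_Lb)^2$ only row 9 contributes to
it, with $w_0=-3$, and we recover $\gamma^{(0)}=6(N_c-1)/N_c$.

\subsection{Box with a coloured fermion}

The box with two top quarks and two charged Higgs bosons has $T_\phi=0$ and
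$\eta=+1$. Set $x_1=x_2=\mu^2=1$, $y_1=y_2=y$ and $e=y-1$, so that
$L_V=(1+y)/e^2-2y\ln y/e^3$. The coefficients of the colour factors
$(N_c^2-1)/2N_c$ and $(N_c-1)/2N_c$ are, respectively,
\begin{align}
4F_4+2F_7+2F_{11}={}&\frac{14y^2-52y-10}{e^3}+\frac{6y(5+4y-y^2)}{e^4}\ln y\nonumber\\
&+\frac{12y(3+4y-y^2)\,\Li(1-1/y)+72y\,\Li(1-y)}{e^4},\\
F_3+4F_6+2F_8+2F_9={}&-\frac{6(1+y)}{e^2}-\frac{2y(1+3y)}{e^3}\ln y\nonumber\\
&+\frac{4y(3-3y+2y^2)\,\Li(1-1/y)+4(2+3y-3y^2)\,\Li(1-y)}{e^4}.
\end{align}
These equal $4\,\Phi\Phi^{(1)}/y^2+3L_V$ and $4\,\Phi\Phi^{(8)}/y^2+5L_V$, where
$\Phi\Phi^{(1,8)}$ are the functions in Eqs.~(62) and (68) of \cite{urban}. They are
exactly the combinations that enter the matching conditions (33) and (34) of that
paper. Seven rows, with their local terms, are thus confirmed for all mass ratios.

\subsection{Box with a coloured scalar}

For scalar leptoquarks $T_\chi=0$ and $y_1=y_2=0$. Take $x_1=x_2=1$, so that $L_V=1$
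and $L=\ln\mu^2$, and write $\zeta_2=\pi^2/6$. The table gives
\begin{equation}
\begin{gathered}
F_1=14-8\zeta_2,\qquad F_5=\tfrac32,\qquad F_7=3,\qquad
F_{10}=3\zeta_2-\tfrac{11}2+\tfrac32L,\\
\eta=+1:\quad F_8=3\zeta_2-3,\quad F_9=6\zeta_2-5+3L;\qquad
\eta=-1:\quad F_8=8-3\zeta_2-3L,\quad F_9=3 .
\end{gathered}
\end{equation}
The correction is
$T_{\phi_1}\cdot T_{\phi_2}\,(F_1-4F_5+2F_7+2F_9)+\frac43(2F_8+2F_{10})$. In the
basis of \cite{cev}, the factor $T_{\phi_1}\cdot T_{\phi_2}$ equals $\frac13$,
$-\frac16$ and $\frac12$ for the three ratios shown in Table~\ref{tab:lq}.

\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lccc}
\hline
 & $\W_1^{(1)}/\W_1^{(0)}$ & $\W_4^{(1)}/\W_4^{(0)}$ & $\W_5^{(1)}/\W_4^{(0)}$\\
\hline
This work & $\frac{26}9\pi^2-\frac{64}3+6L$ & $\frac29\pi^2+\frac{10}3-4L$
 & $10-\frac23\pi^2$\\
(a) & $\frac89\pi^2-4$ & $2-\frac49\pi^2$ & $\frac43\pi^2-6$\\
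(b) & $-5$ & $\frac{19}3$ & $-3$\\
\hline
Eqs.~(41)--(43) of \cite{cev} & $\frac{34}9\pi^2-\frac{91}3+6L$
 & $\frac{35}3-\frac29\pi^2-4L$ & $1+\frac23\pi^2$\\
\hline
\end{tabular}
\caption{Leptoquark box for equal masses. The last row is the sum of the first three.}
\label{tab:lq}
\end{table}

The logarithms agree with \cite{cev}, but the constants do not. The difference is
exactly the sum of two terms.
\begin{itemize}
\item[(a)] In Feynman gauge the kernel of row 5 is
$\frac32\ell^2-\ell^2\,\mathrm{sgn}\,\delta$, and its four copies sum to
$(6-8\zeta_2)\,T_{\phi_1}\cdot T_{\phi_2}$. Term (a) is the effect of reversing the
sign of these diagrams.
\item[(b)] This is the constant part of the one-loop matrix element in the effective
theory with a gluon mass, Eq.~(26) of \cite{cev}. It appears if that constant is not
subtracted in the matching. In our notation it is
$\frac83+\sum_{\rm legs}T_i\cdot T_j(w_0+w_1)$, which reproduces the same three
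numbers. The two calculations thus use the same scheme.
\end{itemize}
The relative sign of the diagrams in (a) is fixed by the Ward identity
\eqref{eq:ward}. They are finite, so tests based on the cancellation of divergences
are blind to it. Our treatment of (b) is confirmed, for $\eta=+1$, by the agreement
with \cite{urban}. We therefore believe that the first row is correct. We do not have
the intermediate results of \cite{cev}, so (a) and (b) describe the form of the
difference and do not establish its origin.

\section{Conclusion and Outlook}

We derived the two-loop gauge correction to derivative-free operators with external
fermions, for general loops of heavy scalars and fermions. For this class it takes
model-independent matching from LO to NLO, with no restriction on the gauge group,
the representations, the masses or the number of legs. The general box is given
explicitly for all Dirac structures.

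The result has the required scale dependence and reproduces the charged Higgs box for
arbitrary masses. Row 2 and the finite parts of the scalar-type columns rest on the
derivation alone, as we have not compared them with an independent calculation. The
leptoquark comparison points to a correction of the published matching conditions.

Heavy vector bosons, penguin operators, and two-loop corrections from additional
Yukawa or quartic couplings are not covered. Equation~\eqref{eq:master} needs only
the data of the one-loop diagram, namely its ordered lines, masses and gauge tensor.
A one-loop generator such as \emph{MARTY} could therefore supply these NLO
coefficients without generating any two-loop diagram. We have not carried out such an
implementation.

\end{document}
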